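# A short proof of the Gaussian fluctuations and the law of the iterated logarithm for Nerman's martingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iksanov, Kolesko and Meiners proved a conditional central limit theorem, a functional central limit theorem and a law of the iterated logarithm for Nerman's martingale. We derive all three from one exact Brownian representation of $W-W_t$ and one pathwise estimate. No theorem about branching processes is quoted. The proof also removes the additional hypothesis from their law of the iterated logarithm.

## 1. The theorem

Consider a Crump–Mode–Jagers process with one ancestor, born at time $0$. An individual $u$, born at time $S(u)$, has children at the ages given by a point process $\xi_u$ on $(0,\infty)$. The $\xi_u$ are i.i.d. copies of a point process $\xi$, which may have infinitely many points.

We assume that $\mu=\mathbb E\xi$ is non-lattice and that, for some $\alpha>0$, the variable $Z=\int e^{-\alpha x}\xi(dx)$ satisfies
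$$
\mathbb EZ=1,\qquad \beta:=\int xe^{-\alpha x}\mu(dx)<\infty,\qquad 0<\sigma^2:=\operatorname{Var}Z<\infty .
$$
These are hypotheses (A1)–(A4) of [6], where $\beta$ is written $-m'(\alpha)$. Supercriticality follows from $\mathbb EZ=1$.

Let $\mathcal I_t$ be the set of individuals born after time $t$ to parents born by time $t$. *Nerman's martingale* is
$$
W_t=\sum_{u\in\mathcal I_t}e^{-\alpha S(u)}\quad(t\ge0),\qquad W_t=1\quad(t<0),
$$
and $W$ is its almost sure limit. Let $\mathcal H_t$ be generated by the $\xi_u$ of the individuals born by time $t$, and $\mathcal F_\infty$ by all the $\xi_u$. With $B^*$ a standard Brownian motion independent of $\mathcal F_\infty$, put
$$
V=\frac{\sigma^2W}{\alpha\beta},\qquad X_t(s)=e^{\alpha t/2}(W-W_{t+s}),\qquad X(s)=\sqrt V\,B^*(e^{-\alpha s}).
$$
Skorokhod spaces carry the $J_1$ topology.

**Theorem.** *Under the assumptions above, the following hold as $t\to\infty$.*

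**(a)** *For every bounded continuous $F:D[0,\infty)\to\mathbb R$,*
$$\mathbb E[F(X_t)\mid\mathcal H_t]\to\mathbb E[F(X)\mid\mathcal F_\infty]\quad\text{in }L^1 .$$

**(b)** *$X_t\Rightarrow X$ in $D(\mathbb R)$.*

**(c)** *Almost surely, for both choices of sign,*
$$\limsup_{t\to\infty}\ \pm\frac{e^{\alpha t/2}}{\sqrt{\log t}}\,(W-W_t)=\sqrt{2V}.$$

### Previous results

Iksanov, Kolesko and Meiners [6, Theorems 2.1–2.3] proved (a) for $F(x)=f(x(0))$, and they proved (b). They proved (c) on the survival set under an additional hypothesis, Condition 5.1 of Nerman [10]:

> **(A5)** $\mathbb E\sup_{t\ge0}\,g(t)^{-1}\int_{(t,\infty)}e^{-\alpha x}\xi(dx)<\infty$ for some positive, nonincreasing, integrable $g$.

Their proofs split $W-W_t$ over the subtrees rooted in $\mathcal I_t$. They rely on Nerman's weak and strong laws for random characteristics and on the branching property at optional lines. For (b) they combine covariance asymptotics, a Lindeberg argument and Aldous's tightness criterion. For (c) they give a separate, longer argument using truncation, a Berry–Esseen bound, a conditional iterated-logarithm lemma of Asmussen and Hering, and a stopping-time interpolation between lattice times.

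I know of no other proof in this generality. The later central limit theorems for general characteristics [7, 9] assume that the Laplace transform of $\mu$ is finite at some point below $\alpha/2$. The laws of the iterated logarithm in [4] concern Markov branching models with fourth moments.

### What is new

The main contribution is the proof. We write $W-W_t$ exactly as an integral of a single Brownian motion run with a clock $e^{\alpha t}V_t$, where $V_t\to V$. Freezing the factor $V_t$ at its limit gives (c). Freezing it at its present value gives (a) and (b). None of the tools listed above is needed.

The result is also stronger. Part (c) holds without (A5), which does not follow from the other hypotheses (Remark 1), and (a) covers whole paths.

Some ingredients are borrowed. The birth-order enumeration and formula (3) are Nerman's [10]. Deriving limit theorems from an embedding in Brownian motion goes back to Skorokhod and Strassen [11]. Huggins [5] applied time-changed Brownian motion to Galton–Watson processes, and Heyde [3] studied tail sums of general martingales.

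### Classical facts used

**(R) Renewal theorem** [1, Chapter XI]. Let $\nu$ be a non-lattice law on $(0,\infty)$ with finite mean $\beta$, and let $U=\sum_{n\ge0}\nu^{*n}$. Then $\sup_xU([x,x+1])<\infty$ and $\int_{[0,t]}e^{-(t-x)}U(dx)\to1/\beta$.

**(S) Skorokhod embedding** [8, Theorem 14.1]. Let $Y$ have mean $0$ and variance $\sigma^2<\infty$. Some filtered probability space carries a Brownian motion $B$ and stopping times $0=\tau_0\le\tau_1\le\cdots$ such that the $B(\tau_k)-B(\tau_{k-1})$ are i.i.d. copies of $Y$, and the $\tau_k-\tau_{k-1}$ are i.i.d. with mean $\sigma^2$.

**(B) Brownian motion** [8, Chapter 13]. We use the strong Markov property and Khinchin's law
$$\limsup_{x\downarrow0}\frac{\pm B(x)}{\sqrt{2x\log\log(1/x)}}=1\quad\text{a.s.}$$
Also, the $\frac14$-Hölder constant $H$ of $B$ on a bounded interval satisfies $\mathbb Ee^{\lambda H^2}<\infty$ for some $\lambda>0$, by Fernique's theorem [2].

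Multiplying all ages by $\alpha$ replaces $(\alpha,\beta)$ by $(1,\alpha\beta)$. **We therefore take $\alpha=1$ from now on.**

## 2. Birth order and population growth

Let $\nu(dx)=e^{-x}\mu(dx)$, and let $U$ be as in (R). Summing generation by generation gives, for measurable $f\ge0$,
$$
\mathbb E\sum_ue^{-S(u)}f(S(u))=\int f\,dU. \tag{1}
$$
In particular, the number $N_t$ of individuals born by time $t$ is almost surely finite.

List the individuals in order of birth, breaking ties lexicographically. Let $T_k$ and $\xi_k$ be the birth time and the point process of the $k$th. If there is no $k$th individual, put $T_k=\infty$ and let $\xi_k$ be a fresh copy of $\xi$.

The identity and birth time of the $k$th individual are determined by $\xi_1,\dots,\xi_{k-1}$, without inspecting its own point process. Hence the $\xi_k$ are i.i.d. copies of $\xi$. Also $\mathcal H_t=\sigma(N_t,\xi_1,\dots,\xi_{N_t})$.

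The children of the first $N_t$ individuals are the members of $\mathcal I_t$ together with individuals $2,\dots,N_t$. Thus, for bounded measurable $f$,
$$
\sum_{u\in\mathcal I_t}e^{-S(u)}f(S(u))=f(0)+\sum_{k\le N_t}e^{-T_k}\Big(\int e^{-x}f(T_k+x)\,\xi_k(dx)-f(T_k)\Big). \tag{2}
$$
Taking $f=1$ gives
$$
W_t=1+\sum_{k\le N_t}e^{-T_k}Y_k,\qquad Y_k=\int e^{-x}\xi_k(dx)-1. \tag{3}
$$
The $Y_k$ are i.i.d. with mean $0$ and variance $\sigma^2$. By (1), the martingale $\sum_{k\le n}e^{-T_k}Y_k$ is bounded in $L^2$, so the limit $W$ exists.

Nerman proved the next lemma under (A5). The second moment allows a short direct proof without that hypothesis.

**Lemma 1.** *Almost surely, $e^{-t}N_t\to W/\beta$.*

*Proof.* Put $h(t)=\int_{[0,t]}e^{-(t-x)}U(dx)$ for $t\ge0$, and $h(t)=0$ for $t<0$. By (R), $h$ is bounded and tends to $1/\beta$. For $t\ge 0$ it satisfies the renewal equation
$$h(t)=e^{-t}+\int e^{-x}h(t-x)\,\mu(dx).$$

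Apply (2) with $f=h(3t-\cdot)$ at time $t$, and again at time $3t$, where the left side vanishes. Subtracting and using the renewal equation, we get
$$
e^{-3t}N_{3t}=e^{-3t}N_t+R_t+\sum_{u\in\mathcal I_t}e^{-S(u)}h(3t-S(u)), \tag{4}
$$
where
$$
R_t=\sum_{k:\ t<T_k\le3t}e^{-T_k}\int e^{-x}h(3t-T_k-x)\,(\xi_k-\mu)(dx).
$$
The terms of $R_t$ are martingale differences. So, by (1) and (R),
$$
\mathbb ER_t^2\le\|h\|_\infty^2\,\mathbb E[Z^2]\int_{(t,\infty)}e^{-x}U(dx)=O(e^{-t}).
$$
Also $\mathbb E[e^{-3t}N_t]=e^{-2t}h(t)$. By Borel–Cantelli, the first two terms on the right of (4) tend to $0$ almost surely along $t\in\delta\mathbb N$, for each $\delta>0$.

Call an individual *late* if its birth time exceeds twice that of its parent. By (1) and (R),
$$
\mathbb E\sum_{u\text{ late}}e^{-S(u)}=\int\nu((x,\infty))\,U(dx)\le C\sum_{n\ge0}\nu((n,\infty))\le C(1+\beta)<\infty.
$$
Every $u\in\mathcal I_t$ with $S(u)>2t$ is late. Hence the last sum in (4) differs from $W_t/\beta$ by at most
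$$
W_t\sup_{x\ge t}|h(x)-1/\beta|+\|h\|_\infty\sum_{u\text{ late},\ S(u)>2t}e^{-S(u)},
$$
which tends to $0$ almost surely.

This proves the lemma along $3\delta\mathbb N$. Since $N_t$ is nondecreasing, all limit points of $e^{-t}N_t$ lie between $e^{-3\delta}W/\beta$ and $e^{3\delta}W/\beta$. Let $\delta\downarrow0$ along a sequence. ∎

## 3. An exact Brownian representation

The theorem depends only on the law of the i.i.d. sequence $(\xi_k)$, so we may construct that sequence as we please.

Take $B$, $(\tau_k)$ and the filtration $(\mathcal G_x)$ from (S), with $Y=Z-1$. Add to $\mathcal G_0$ an independent sequence of i.i.d. uniform variables. Use the $k$th of these to sample $\xi_k$ from the conditional law of $\xi$ given $Z-1=B(\tau_k)-B(\tau_{k-1})$. Then the $\xi_k$ are i.i.d. copies of $\xi$, each $\xi_k$ is $\mathcal G_{\tau_k}$-measurable, and
$$Y_1+\dots+Y_n=B(\tau_n).$$

Define
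$$
\rho_t=\tau_{N_t},\qquad V_t=e^{-t}\rho_t .
$$
For $A\in\mathcal H_t$ we have $A\cap\{N_t=n\}\in\sigma(\xi_1,\dots,\xi_n)\subset\mathcal G_{\tau_n}$. Intersecting with $\{\tau_n\le x\}$ and taking the union over $n$ shows that $\rho_t$ is a stopping time and that $\mathcal H_t\subset\mathcal G_{\rho_t}$.

Since $\tau_n/n\to\sigma^2$, Lemma 1 gives
$$
V_t\to V\quad\text{and}\quad V^*:=\sup_{t\ge0}V_t<\infty\qquad\text{a.s.} \tag{5}
$$
This includes the case of bounded $N_t$, where $V_t\to0$ and $W=0$.

For a path $b$ and a bounded measurable $v:[0,\infty)\to[0,\infty)$, put
$$
\Phi_s(b,v)=\int_s^\infty e^{-r}\big[b(e^rv_r)-b(e^sv_s)\big]\,dr,\qquad s\ge0 .
$$
Insert $e^{-T_k}=e^{-a}+\int_{T_k}^ae^{-r}dr$ into (3). For $a>t$ this gives
$$
W_a-W_t=e^{-a}\big[B(\rho_a)-B(\rho_t)\big]+\int_t^ae^{-r}\big[B(\rho_r)-B(\rho_t)\big]\,dr .
$$
Since $B(x)=O(x^{3/4})$ at infinity and $\rho_r=O(e^r)$, we may let $a\to\infty$. Almost surely,
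$$
\boxed{\,W-W_t=\Phi_t(B,V_\cdot)\quad\text{for all }t\ge0.\,} \tag{6}
$$

For a *constant* $v>0$, the substitution $y=ve^r$ gives
$$
\Phi_s(B,v)=v\,\widetilde B(e^{-s}/v), \tag{7}
$$
where
$$
\widetilde B(x):=\int_{1/x}^\infty\frac{B(y)-B(1/x)}{y^2}\,dy=\int_{1/x}^\infty\frac{dB(y)}{y},\qquad \widetilde B(0):=0.
$$
The Wiener integral shows that $\widetilde B$ is centred Gaussian, with independent increments and variance $x$. So $\widetilde B$ is a standard Brownian motion. Identity (7) is pathwise and holds for all $v$ and $s$ at once. Also $\Phi_s(B,0)=0$. By Brownian scaling, for every deterministic constant $v\ge0$,
$$
(\Phi_s(B,v))_{s\ge0}\ \overset{d}{=}\ \big(\sqrt v\,B^*(e^{-s})\big)_{s\ge0}. \tag{8}
$$

It remains to control the effect of changing $v$. Put $\ell(s)=\sqrt{e^{-s}\log(s+2)}$, and note that $\ell\le1$ on $[0,\infty)$.

**Lemma 2.** *For each $L\in\mathbb N$ there is a measurable functional $\Gamma_L$ with the following property. For almost every Brownian path $b$, we have $\Gamma_L(b)<\infty$ and*
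$$
|\Phi_s(b,v)-\Phi_s(b,w)|\le\Gamma_L(b)\,\ell(s)\,\sup_{r\ge s}|v_r-w_r|^{1/4}
$$
*for all $s\ge0$ and all measurable $v,w:[0,\infty)\to[0,L]$.*

*Proof.* Let $H_n$ be the $\frac14$-Hölder constant on $[0,L]$ of the Brownian motion $x\mapsto e^{-n/2}b(e^nx)$. The $H_n$ are identically distributed, with Gaussian tails by (B). By Borel–Cantelli,
$$H:=\sup_{n\ge1}\frac{H_n}{\sqrt{\log(n+1)}}<\infty\quad\text{a.s.}$$
For $r\ge0$ and $x,y\in[0,L]$, taking $n=\lfloor r\rfloor+1$ gives
$$
e^{-r}\,|b(e^rx)-b(e^ry)|\le2H\,\ell(r)\,|x-y|^{1/4}.
$$
Apply this to both terms in the definition of $\Phi_s$:
$$
|\Phi_s(b,v)-\Phi_s(b,w)|\le2H\Big(\ell(s)+\int_s^\infty\ell(r)\,dr\Big)\sup_{r\ge s}|v_r-w_r|^{1/4}.
$$
Finally, $\ell(s+x)\le\ell(s)\sqrt{(1+x)e^{-x}}$ for $x\ge0$, so the integral is at most a constant times $\ell(s)$. ∎

## 4. Proof of the theorem

**Part (c): freeze at the limit.** Lemma 2 is pathwise, so we may use it to compare $V_\cdot$ with the random constant $V$, taking any integer $L\ge V^*$. By (5), (6) and (7), almost surely,
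$$
W-W_t=V\,\widetilde B(e^{-t}/V)+o\big(\sqrt{e^{-t}\log t}\,\big),
$$
where the first term is read as $0$ if $V=0$. This proves (c) on $\{V=0\}$. On $\{V>0\}$, apply Khinchin's law to $\widetilde B$ at $x=e^{-t}/V$, and note that
$$V\sqrt{2x\log\log(1/x)}\sim\sqrt{2V}\,\sqrt{e^{-t}\log t}.$$

**Part (a): freeze at the present value.** Let $B^t(x)=e^{-t/2}B(e^tx)$, which is a standard Brownian motion. For $s\ge0$, (6) gives $X_t(s)=\Phi_s(B^t,V_{t+\cdot})$. Define $G_t(s)=\Phi_s(B^t,V_t)$, with constant second argument.

On $\{V^*\le L\}$, Lemma 2 gives
$$
\sup_{s\ge0}|X_t(s)-G_t(s)|\le\Gamma_L(B^t)\,\sup_{r\ge t}|V_r-V_t|^{1/4}.
$$
The law of $\Gamma_L(B^t)$ does not depend on $t$, and $L$ is arbitrary. So, by (5),
$$
\sup_{s\ge0}|X_t(s)-G_t(s)|\to0\quad\text{in probability.} \tag{9}
$$

For constant $v$, the process $\Phi_\cdot(b,v)$ is a function of $v$ and the shifted path $b(v+\cdot)-b(v)$. In the case of $G_t$, the constant $V_t$ is $\mathcal G_{\rho_t}$-measurable and the shifted path is
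$$
x\mapsto e^{-t/2}\big[B(\rho_t+e^tx)-B(\rho_t)\big].
$$
By the strong Markov property, this is a Brownian motion independent of $\mathcal G_{\rho_t}$. Hence (8) gives, for every bounded continuous $F$,
$$
\mathbb E[F(G_t)\mid\mathcal G_{\rho_t}]=q(V_t),\qquad q(v):=\mathbb EF\big((\sqrt v\,B^*(e^{-s}))_{s\ge0}\big).
$$
The function $q$ is bounded and continuous, so $q(V_t)\to q(V)=\mathbb E[F(X)\mid\mathcal F_\infty]$ in $L^1$.

In particular $G_t\Rightarrow X$, and then (9) gives $(X_t,G_t)\Rightarrow(X,X)$. Therefore $\mathbb E|F(X_t)-F(G_t)|\to0$, and
$$
\mathbb E[F(X_t)\mid\mathcal G_{\rho_t}]\to q(V)\quad\text{in }L^1 .
$$
The variable $q(V)$ is also the $L^1$ limit of the $\mathcal H_t$-measurable variables $q(\sigma^2W_t/\beta)$. Conditioning on $\mathcal H_t\subset\mathcal G_{\rho_t}$ therefore proves (a).

**Part (b).** By (a), $X_t\Rightarrow X$ in $D[0,\infty)$. For $a>0$ we have $X_t(s)=e^{a/2}X_{t-a}(s+a)$, and $e^{a/2}X(\cdot+a)$ has the same law as $X$. Thus $X_t\Rightarrow X$ in $D[-a,\infty)$ for every $a$. Since $X$ is continuous, this is convergence in $D(\mathbb R)$. ∎

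## 5. Two remarks on the comparison with [6]

**Remark 1: (A5) is a real restriction.** Let $\zeta$ have density $p(x)=c\,(x\log x)^{-2}$ on $[2,\infty)$. Given $\zeta$, let $K$ be Poisson with mean $e^\zeta$, and put $\xi=K\delta_\zeta$. Our assumptions hold with $\alpha=1$, $\beta=\mathbb E\zeta<\infty$ and $\sigma^2=\mathbb Ee^{-\zeta}$.

The expectation in (A5) equals $\int p/g$. By Cauchy–Schwarz,
$$\int g\cdot\int \frac pg\ \ge\ \Big(\int\sqrt p\Big)^2=\infty,$$
so (A5) fails for every integrable $g$. Part (c) covers this process, whereas [6, Theorem 2.3] does not.

**Remark 2: the filtration is that of [6].** There, $A\in\mathcal H_t$ means that for every line (antichain) $\Lambda$ of the Ulam–Harris tree, the event $A\cap\{S(u)>t\text{ for all }u\in\Lambda\}$ depends only on the $\xi_u$ with $u$ not stemming from $\Lambda$.

Let $\mathcal T_t$ be the set of individuals born by time $t$. Our definition says that $A\cap\{\mathcal T_t=D\}\in\sigma(\xi_u:u\in D)$ for every finite rooted subtree $D$. Their condition implies ours on taking $\Lambda$ to be the potential children of $D$ outside $D$. Ours implies theirs, up to null sets, on taking the union over all $D$ disjoint from $\Lambda$.
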